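\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\iii}{\mathcal{I}}
\newcommand{\nnn}{\mathcal{N}}

\begin{document}
\title[A short proof of a transfinite renorming theorem]
{A short proof of the renorming theorem for \\ $\xi$-asymptotically uniformly smooth and flat norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Causey proved that an operator admits an equivalent $\xi$-$p$-asymptotically uniformly smooth (resp. $\xi$-asymptotically uniformly flat) norm exactly when it satisfies $\xi$-$\ell_p$ (resp. $\xi$-$c_0$) upper tree estimates. We give a short, self-contained proof for all ordinals and all operators. A counting argument in an increasing chain of ideals replaces the stabilization of functions on ordinal trees, and one norm construction serves both cases. The same proof applies with an arbitrary function in place of a power type modulus.
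\end{abstract}

\thanks{2020 \textit{Mathematics Subject Classification}. Primary: 46B03, 46B06.}
\thanks{\textit{Key words}: Asymptotic uniform smoothness, renorming, weakly null trees, Pt\'ak's lemma.}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The existence and the power type of equivalent asymptotically uniformly smooth norms were related to the Szlenk index in \cite{KOS} and \cite{GKL}. Causey and Dilworth \cite{CD} introduced a modulus $\varrho_\xi$ for each ordinal $\xi$, the classical modulus being $\varrho_0$, and the supremum of the power types of $\varrho_\xi$ available by renorming was found in \cite{C3}. Which power types are attained was decided by Causey, in \cite{C4} for $\xi=0$ and in \cite{Main} in general. Versions for spaces in terms of games appear in \cite[Section 5]{CGS}, and accounts of the case $\xi=0$ in \cite{BL} and \cite{CFL}. The purpose of this note is to give a simpler proof of the general result, \cite[Theorem 1.1]{Main}. The terminology is explained in Sections 2 and 4.

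\begin{theorem}[Causey] Fix an operator $A:X\to Y$, an ordinal $\xi$, and $1<p<\infty$. \begin{enumerate}[(i)]
\item Some equivalent norm on $Y$ makes $A$ $\xi$-$p$-asymptotically uniformly smooth if and only if $A$ satisfies $\xi$-$\ell_p$ upper tree estimates.
\item Some equivalent norm on $Y$ makes $A$ $\xi$-asymptotically uniformly flat if and only if $A$ satisfies $\xi$-$c_0$ upper tree estimates.
\end{enumerate}
\label{main}
\end{theorem}

Both parts follow from one statement, in which the upper bound $C\|(a_i)\|_p$ of the tree estimates is replaced by the additive bound $C+\sum_i \varphi(|a_i|)$. We call these $\xi$-$(C,\varphi)$ upper tree estimates.

\begin{theorem} Fix an operator $A:X\to Y$, an ordinal $\xi$, $C>0$, and any function $\varphi:[0,1]\to[0,\infty)$ with $\varphi(0)=0$. \begin{enumerate}[(i)]
\item If $\varrho_\xi(\cdot,A)\leqslant \varphi$ on $[0,1]$, then $A$ satisfies $\xi$-$(2,\varphi)$ upper tree estimates.
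\item If $A$ satisfies $\xi$-$(C,\varphi)$ upper tree estimates, there is a norm $|\cdot|$ on $Y$ such that $|\cdot|\leqslant \|\cdot\|\leqslant (1+C)|\cdot|$ and $\varrho_\xi(\cdot,A:X\to(Y,|\cdot|))\leqslant \varphi$ on $[0,1]$.
\end{enumerate}
\label{general}
\end{theorem}

The main difficulty is that $\varrho_\xi$ controls \emph{some} convex combination on \emph{some} branch of a tree, whereas upper tree estimates concern \emph{prescribed} convex combinations on \emph{almost all} branches. In \cite{Main}, the passage from one to the other rests on a stabilization lemma \cite[Lemma 3.1]{Main}, which is also used in the later paper \cite{C5}. That lemma consists of four assertions proved by a simultaneous induction with four cases each. Its proof composes maps between trees, together with their extensions to maximal nodes, and invokes a further selection result from \cite{C3}.

We use Lemma \ref{ptak} instead. It leaves the given tree untouched and ranks sets of functionals. The one non-trivial step is the following count. Asking a functional to be large on a block of order $\omega^\xi$ costs $\omega^\xi$ in rank. So if the rank is below $\omega^\xi m$, no functional is large on $m$ blocks, and fewer than $m$ blocks are negligible in a long average. The lemma is a relative of Pt\'ak's lemma \cite{Pt} and of the estimates for repeated averages in \cite{AMT} and \cite{AG}, and the rank is a form of the weakly null index of \cite{CAlt}.

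The norm in Theorem \ref{general}$(ii)$ is adapted from \cite{C4} and \cite{Main}. Taking a level set of a convex function defined by trees, and gluing trees to estimate it, is Causey's method in the flat case. Subtracting a penalty for the coefficients is his method in the power type case, and goes back to Pisier \cite{P}. Our contribution here is to observe that a non-homogeneous penalty lets the level set do both jobs. This removes the second construction, its convexification, and the auxiliary constants $\mathbf{t}_{\xi,p}$ of \cite{Main}. For $\xi=0$, estimates like the one in Theorem \ref{general}$(i)$ are familiar; compare \cite{K}. No result from these papers is used in our proofs.

\section{Trees, moduli, and averages}

This section recalls the definitions of \cite{Main}, with the weights of \cite{C3}. Spaces are Banach spaces over $\mathbb{K}=\mathbb{R}$ or $\mathbb{C}$, and $A:X\to Y$ is bounded and linear. The zero operator has modulus $0$ by convention and both theorems are trivial for it, so we assume $A\neq 0$.

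\subsection{Weakly null trees and the modulus}

A \emph{tree} is a set $T$ of non-empty finite sequences which contains the non-empty initial segments of its members. We write $s\leqslant t$ if $s$ is a non-empty initial segment of $t$, $s\smallfrown t$ for concatenation, and $MAX(T)$ for the set of maximal members of $T$. The derived trees are $T^0=T$ and $T^{\gamma+1}=T^\gamma\setminus MAX(T^\gamma)$, with intersections at limit ordinals. The \emph{order} $o(T)$ is the least $\gamma$ with $T^\gamma=\varnothing$, when there is one.

For a directed set $D$, let $T.D$ be the tree of all $(\gamma_i,u_i)_{i=1}^n$ with $(\gamma_i)_{i=1}^n\in T$ and $u_i\in D$. A collection $(x_t)_{t\in T.D}\subset X$ is \emph{weakly null} if every net of the form $(x_{r\smallfrown(\gamma,u)})_{u\in D}$ in it is weakly null, where $r$ may be empty. We fix a weak neighborhood basis $\nnn$ at $0$ in $X$, directed by reverse inclusion. A collection indexed by $T.\nnn$ is \emph{normally weakly null} if $x_{r\smallfrown(\gamma,u)}\in u$ for all its indices. Such a collection is weakly null.

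For $\sigma\geqslant 0$, put
$$\varrho_\xi(\sigma,A)=\sup\ \inf\bigl\{\|y+\sigma Ax\|-1: t\in T.D,\ x\in \text{co}(x_s:s\leqslant t)\bigr\},$$
the supremum being over $y\in B_Y$, trees $T$ of order $\omega^\xi$, directed sets $D$, and weakly null $(x_t)_{t\in T.D}\subset B_X$. This function of $\sigma$ is $\|A\|$-Lipschitz and vanishes at $0$. It is non-decreasing, since a collection can be multiplied by any scalar of modulus at most $1$. The operator is $\xi$-$p$-\emph{asymptotically uniformly smooth} if $\sup_{\sigma>0}\varrho_\xi(\sigma,A)/\sigma^p<\infty$, and $\xi$-\emph{asymptotically uniformly flat} if $\varrho_\xi(\sigma,A)=0$ for some $\sigma>0$.

\subsection{The trees $\Gamma_\xi$ and their weights}

Trees $\Gamma_\xi$ (written $\Gamma_{\xi,1}$ in \cite{Main}) and weights $\pp_\xi:\Gamma_\xi\to[0,1]$ are defined by recursion, starting from $\Gamma_0=\{(0)\}$ and $\pp_0=1$. For a sequence $t$ of ordinals, $\beta+t$ is obtained by adding $\beta$ on the left of each term. Given $\Gamma_\xi$, we stack copies of it by forming the sequences
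\begin{equation} (\beta_1+t_1)\smallfrown\ldots\smallfrown(\beta_i+t_i),\qquad t_1,\ldots,t_{i-1}\in MAX(\Gamma_\xi),\quad t_i\in\Gamma_\xi. \label{stack}\end{equation}
Such a sequence is on \emph{level} $i$. Taking $\beta_j=\omega^\xi(n-j)$ and $i\leqslant n$ gives the tree $\Gamma_{\xi,n}$. Taking $\beta_j=\omega^\xi(j-1)$ and all $i\in\nn$ gives the tree $\Gamma_{\xi,\infty}$. Let $\Gamma_{\xi+1}=\bigcup_{n}\Gamma_{\xi,n}$, and let $\pp_{\xi+1}$ have the value $\pp_\xi(t_i)/n$ at the member \eqref{stack} of $\Gamma_{\xi,n}$. For a limit ordinal $\xi$, let
$$\Gamma_\xi=\bigcup_{\zeta<\xi}(\omega^\zeta+\Gamma_{\zeta+1}),\qquad \pp_\xi(\omega^\zeta+t)=\pp_{\zeta+1}(t).$$
In both unions, members of different pieces are incomparable. By induction, $\Gamma_\xi$ consists of strictly decreasing sequences in $[0,\omega^\xi)$, and $\sum_{s\leqslant t}\pp_\xi(s)=1$ for each maximal $t$.

Given $D$, we regard $\pp_\xi$ as a function on $\Gamma_\xi.D$ which ignores the coordinates in $D$, and we write $M_\xi=MAX(\Gamma_\xi.D)$. In $\Gamma_{\xi,n}.D$ and in $\Gamma_{\xi,\infty}.D$, we identify the maximal members of level $i$ with the tuples $(t_1,\ldots,t_i)\in M_\xi^i$. Thus
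\begin{equation} M_0=D,\qquad M_{\xi+1}=\bigsqcup_{n\in\nn}M_\xi^n,\qquad M_\xi=\bigsqcup_{\zeta<\xi}M_{\zeta+1}\quad(\xi\text{ a limit}).\label{pieces}\end{equation}
The members of level $i$ which extend a given, possibly empty, tuple $(t_1,\ldots,t_{i-1})$ form a copy of $\Gamma_\xi.D$, the \emph{unit following} that tuple. A weakly null collection remains weakly null when restricted to a unit.

The \emph{averages} of a collection $(x_s)_{s\in\Gamma_\xi.D}$ are the convex combinations
$$z^t=\sum_{s\leqslant t}\pp_\xi(s)x_s,\qquad t\in M_\xi.$$
For a collection indexed by $\Gamma_{\xi,\infty}.D$ and $t=(t_1,\ldots,t_n)\in M_\xi^n$, we let $z_i^t$ be the average at $t_i$ in the unit following $(t_1,\ldots,t_{i-1})$. It depends only on $t_1,\ldots,t_i$.

\subsection{Eventual and big sets}

We next define \emph{eventual} sets, and we say that a statement holds for \emph{almost every} (a.e.) $t$ if it holds on an eventual set.
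\begin{enumerate}[(i)]
\item A subset of $M_0=D$ is eventual if it contains $\{u:u\geqslant u_0\}$ for some $u_0$.
\item A set $E\subset M_\xi^n$ is eventual if for a.e. $t_1\in M_\xi$, for a.e. $t_2\in M_\xi$, \ldots, for a.e. $t_n\in M_\xi$, we have $(t_1,\ldots,t_n)\in E$.
\item A subset of either union in \eqref{pieces} is eventual if it meets the piece with index $n$ (resp. $\zeta$) in an eventual set for all sufficiently large $n$ (resp. $\zeta<\xi$).
\end{enumerate}
Operations $(ii)$ and $(iii)$ turn proper filters into proper filters, so the eventual sets form a proper filter. The symbol $\limsup_t$, for $t\in M_\xi$, refers to this filter.

A set $B\subset\bigcup_{n\geqslant 1}M_\xi^n$ is \emph{inevitable} if, whenever $t\in B$ or $t$ is empty, $(t,r)\in B$ for a.e. $r\in M_\xi$. Supersets of inevitable sets are \emph{big}. Inevitable sets are non-empty, and the intersection of two of them is inevitable. If $B$ is inevitable and $r\in B\cap M_\xi^1$, then the set of non-empty tuples $t$ with $(r,t)\in B$ is inevitable.

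\begin{rem}\upshape In \cite{Main}, one first defines cofinal sets by the dual recursion, with ``for cofinally many'' in place of ``for all sufficiently large,'' and calls a set eventual if its complement is not cofinal. Negating each clause gives the description above.
\end{rem}

\section{A combinatorial lemma}

\begin{lemma} Let $K$ be a set, let a subset $K_x\subset K$ be given for each $x\in B_X$, and let $\xi$ be an ordinal. At least one of the following holds. \begin{enumerate}[(i)]
\item There are a tree $T$ of order $\omega^\xi$ and a weakly null $(x_t)_{t\in T.\nnn}\subset B_X$ such that $\bigcap_{s\leqslant t}K_{x_s}\neq\varnothing$ for all $t\in T.\nnn$.
\item For every directed set $D$, every weakly null $(x_s)_{s\in\Gamma_\xi.D}\subset B_X$, and every $\ee>0$, the function
$$w^t=\sum_{s\leqslant t}\pp_\xi(s)1_{K_{x_s}}$$
satisfies $\sup_K w^t\leqslant\ee$ for a.e. $t\in M_\xi$.
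\end{enumerate}
\label{ptak}
\end{lemma}

\begin{proof} Define families $\iii_\alpha$ of subsets of $K$ by $\iii_0=\{\varnothing\}$,
$$\iii_{\alpha+1}=\bigl\{L\subset K:(\exists u\in\nnn)(\forall x\in u\cap B_X)(L\cap K_x\in\iii_\alpha)\bigr\},$$
and $\iii_\alpha=\bigcup_{\beta<\alpha}\iii_\beta$ for limit $\alpha$. By induction, these families increase with $\alpha$ and are ideals, that is, they are closed under subsets and finite unions.

Suppose first that $K\notin\iii_{\omega^\xi}$. Let $T$ be the tree of all strictly decreasing sequences in $[0,\omega^\xi)$. It has order $\omega^\xi$, because $T^\gamma$ consists of the sequences whose last term is at least $\gamma$. Put $L_\varnothing=K$. For $t=r\smallfrown(\gamma,u)\in T.\nnn$, choose by recursion on length a vector $x_t\in u\cap B_X$ such that $L_t:=L_r\cap K_{x_t}\notin\iii_\gamma$. This is possible since the ordinals decrease, so that $L_r\notin\iii_{\gamma+1}$. No $L_t$ is empty, and $(i)$ holds.

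If $K\in\iii_{\omega^\xi}$, then $(ii)$ is the case $L=K$, $\alpha=0$ of the implication
\begin{equation} L\in\iii_{\alpha+\omega^\xi}\quad\Longrightarrow\quad L\cap\{w^t>\ee\}\in\iii_\alpha\ \text{ for a.e. }t\in M_\xi.\label{drop}\end{equation}
We prove \eqref{drop} by induction on $\xi$, for all $\alpha$, $L$, $\ee>0$, and all weakly null $(x_s)_{s\in\Gamma_\xi.D}\subset B_X$.

If $\xi=0$, then $\{w^t>\ee\}\subset K_{x_t}$ and $(x_t)$ is a weakly null net, so \eqref{drop} follows from the definition of $\iii_{\alpha+1}$. If $\xi$ is a limit ordinal, then $L\in\iii_{\alpha+\omega^{\zeta+1}}$ for all sufficiently large $\zeta<\xi$, and we apply the inductive hypothesis to these pieces $M_{\zeta+1}$.

Now assume \eqref{drop} for $\xi$ and let $L\in\iii_{\alpha+\omega^{\xi+1}}$. Then $L\in\iii_{\alpha+\omega^\xi m}$ for some $m\in\nn$. It suffices to obtain the conclusion for a.e. $t=(t_1,\ldots,t_n)\in M_\xi^n$ whenever $n\geqslant 2m/\ee$. Here $w^t=\frac1n\sum_{i=1}^n w_i^t$, where $w_i^t:K\to[0,1]$ is the function associated with $t_i$ in the unit following $(t_1,\ldots,t_{i-1})$. Let $H_i^t=\{w_i^t>\ee/2\}$. At a point lying in fewer than $m$ of these sets, $w^t\leqslant m/n+\ee/2\leqslant\ee$. Hence
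\begin{equation} L\cap\{w^t>\ee\}\subset\bigcup_{1\leqslant i_1<\ldots<i_m\leqslant n}L\cap H_{i_1}^t\cap\ldots\cap H_{i_m}^t.\label{count}\end{equation}
Fix $i_1<\ldots<i_m$, and put $L_0^t=L$ and $L_k^t=L_{k-1}^t\cap H_{i_k}^t$ for $1\leqslant k\leqslant m$. The set $L_{k-1}^t$ depends only on the coordinates preceding $t_{i_k}$. With those coordinates fixed, the inductive hypothesis gives
$$L_{k-1}^t\in\iii_{\alpha+\omega^\xi(m-k+1)}\quad\Longrightarrow\quad L_k^t\in\iii_{\alpha+\omega^\xi(m-k)}\ \text{ for a.e. }t_{i_k}\in M_\xi.$$
Using this for $k=1,\ldots,m$, we find that $L_m^t\in\iii_\alpha$ for a.e. $t\in M_\xi^n$. The union in \eqref{count} is finite, so it too belongs to $\iii_\alpha$ for a.e. $t$. This proves \eqref{drop} for $\xi+1$.
\end{proof}

It follows that the modulus can be computed from the averages.

\begin{corollary} Let $\xi$ be an ordinal. \begin{enumerate}[(i)]
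\item If $y\in B_Y$, $a\in\mathbb{K}$, and $(x_s)_{s\in\Gamma_\xi.D}\subset B_X$ is weakly null, then
$$\limsup_t\|y+aAz^t\|\leqslant 1+\varrho_\xi(|a|,A).$$
\item Let $\sigma,c\geqslant0$. If $\inf_{t\in M_\xi}\|y+\sigma Az^t\|\leqslant 1+c$ for all $y\in B_Y$ and all normally weakly null $(x_s)_{s\in\Gamma_\xi.\nnn}\subset B_X$, then $\varrho_\xi(\sigma,A)\leqslant c$.
\end{enumerate}
\label{modulus}
\end{corollary}

\begin{proof} $(i)$ Fix $\lambda>1+\varrho_\xi(|a|,A)$ and apply Lemma \ref{ptak} to
$$K=B_{Y^*},\qquad K_x=\{y^*\in K:\text{Re\,}y^*(y+aAx)\geqslant\lambda\}.$$
The first alternative would give a weakly null collection of order $\omega^\xi$ with $\|y+aAx\|\geqslant\lambda$ for every $t$ and every $x\in\text{co}(x_s:s\leqslant t)$. After multiplying that collection by a unimodular scalar, this contradicts the choice of $\lambda$. So the second alternative holds. For $x\in B_X$ and $y^*\in K$,
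$$\text{Re\,}y^*(y+aAx)\leqslant\lambda+(1+|a|\|A\|)1_{K_x}(y^*).$$
Averaging and taking the supremum over $y^*$ yields $\|y+aAz^t\|\leqslant\lambda+(1+|a|\|A\|)\sup_K w^t$. Therefore $\limsup_t\|y+aAz^t\|\leqslant\lambda$.

$(ii)$ This is the usual reindexing, as in \cite[Section 7]{Main}. Let $(x_t)_{t\in T.D}\subset B_X$ be weakly null with $o(T)=\omega^\xi$. Put $\theta(\varnothing)=\varnothing$. For $s=r\smallfrown(\gamma,u)\in\Gamma_\xi.\nnn$, we recursively choose an immediate successor $\theta(s)\in T^\gamma.D$ of $\theta(r)$ with $x_{\theta(s)}\in u$. To do so, note that $T^\gamma\neq\varnothing$ and that $\theta(r)$ is empty or belongs to $T^{\gamma+1}.D$. Hence there is $\mu$ with $\theta(r)\smallfrown(\mu,v)\in T^\gamma.D$ for all $v\in D$, and weak nullity provides a suitable $v$. The collection $(x_{\theta(s)})_{s\in\Gamma_\xi.\nnn}$ is normally weakly null, and its average at $t$ lies in $\text{co}(x_s:s\leqslant\theta(t))$. So each infimum in the definition of $\varrho_\xi(\sigma,A)$ is at most $c$.
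\end{proof}

\section{Upper tree estimates and the renorming}

The operator $A$ satisfies $\xi$-$\ell_p$ \emph{upper tree estimates} if there is $C>0$ such that, for each normally weakly null $(x_s)_{s\in\Gamma_{\xi,\infty}.\nnn}\subset B_X$, the tuples $t=(t_1,\ldots,t_n)$, $n\in\nn$, for which
\begin{equation}\Bigl\|A\sum_{i=1}^n a_iz_i^t\Bigr\|\leqslant C\|(a_i)_{i=1}^n\|_p\qquad\text{for all }(a_i)_{i=1}^n\in\mathbb{K}^n\label{upper}\end{equation}
form a big set. The case $p=\infty$ defines $\xi$-$c_0$ \emph{upper tree estimates}. For given $C$ and $\varphi$, we define $\xi$-$(C,\varphi)$ \emph{upper tree estimates} by replacing \eqref{upper} with
$$\Bigl\|A\sum_{i=1}^n a_iz_i^t\Bigr\|\leqslant C+\sum_{i=1}^n\varphi(|a_i|)\qquad\text{whenever }|a_1|,\ldots,|a_n|\leqslant1.$$

\begin{proof}[Proof of Theorem \ref{general}] $(i)$ Write $\varrho=\varrho_\xi(\cdot,A)$ and $f(y)=\max\{1,\|y\|\}$. Each $y\in Y$ is at distance $f(y)-1$ from $y/f(y)\in B_Y$. So for a weakly null collection in $B_X$ indexed by $\Gamma_\xi.D$, Corollary \ref{modulus}$(i)$ gives
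$$\limsup_{r}\bigl[f(y+aAz^r)-f(y)-\varrho(|a|)\bigr]\leqslant0\qquad(y\in Y,\ a\in\mathbb{K}).$$
The bracket is a Lipschitz function of $(y,a)$, with constant independent of $r\in M_\xi$. Passing to a finite net, we see that for any compact $Q\subset Y\times\mathbb{K}$ and $\ee>0$, almost every $r$ satisfies
\begin{equation} f(y+aAz^r)\leqslant f(y)+\varrho(|a|)+\ee\qquad\text{for all }(y,a)\in Q.\label{step}\end{equation}

Now let $(x_s)_{s\in\Gamma_{\xi,\infty}.D}\subset B_X$ be weakly null. Let $B$ consist of the non-empty tuples $t=(t_1,\ldots,t_n)$ such that
$$f\Bigl(A\sum_{i=1}^n a_iz_i^t\Bigr)\leqslant 2-2^{-n}+\sum_{i=1}^n\varrho(|a_i|)\qquad\text{whenever }|a_1|,\ldots,|a_n|\leqslant1.$$
The empty tuple also satisfies this inequality. If $t$ satisfies it, apply \eqref{step} in the unit following $t$, with $\ee=2^{-n-1}$ and $Q=\{A\sum_{i=1}^n a_iz_i^t:|a_i|\leqslant1\}\times B_{\mathbb{K}}$. This shows that $(t,r)\in B$ for a.e. $r$. Thus $B$ is inevitable, which proves $(i)$.

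$(ii)$ Here $D=\nnn$, and all collections are normally weakly null and contained in $B_X$. For a collection $\mathbf{x}$ indexed by $\Gamma_{\xi,\infty}.\nnn$, $t\in M_\xi^n$, and $y\in Y$, define
$$h_{\mathbf{x}}(y,t)=\sup_{|a_i|\leqslant1}\Bigl(\Bigl\|y+A\sum_{i=1}^n a_iz_i^t\Bigr\|-\sum_{i=1}^n\varphi(|a_i|)\Bigr),\qquad
g(y)=\sup_{\mathbf{x}}\ \inf_{B\text{ inevitable}}\ \sup_{t\in B}\ h_{\mathbf{x}}(y,t).$$
The hypothesis gives $g(0)\leqslant C$. Each $h_{\mathbf{x}}(\cdot,t)$ is convex, $1$-Lipschitz, invariant under unimodular scalars, and at least $\|\cdot\|$. These properties pass to $g$; for convexity, we use that the intersection of two inevitable sets is inevitable. In particular, $\|y\|\leqslant g(y)\leqslant\|y\|+C$. Hence
$$W=\{y\in Y:g(y)\leqslant1+C\}$$
is the closed unit ball of a norm $|\cdot|$, and $B_Y\subset W\subset(1+C)B_Y$.

Fix $y\in W$, $\sigma\in[0,1]$, and a collection $(x_s)_{s\in\Gamma_\xi.\nnn}$ with averages $z^r$. We claim that
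\begin{equation}\inf_{r\in M_\xi}g(y+\sigma Az^r)\leqslant g(y)+\varphi(\sigma).\label{glue}\end{equation}
Let $c$ be less than the left side. For each $r\in M_\xi$, choose a collection $\mathbf{x}^r$ such that every inevitable set contains a tuple $t$ with $h_{\mathbf{x}^r}(y+\sigma Az^r,t)>c$. The proper extensions of $r$ in $\Gamma_{\xi,\infty}.\nnn$ form a copy of $\Gamma_{\xi,\infty}.\nnn$. Placing $\mathbf{x}^r$ on this copy for each $r$, and $(x_s)$ on the first level, produces a normally weakly null collection $\mathbf{x}$. Any inevitable set $B$ contains some $r\in M_\xi^1$. Since $\{t:(r,t)\in B\}$ is inevitable, it contains a tuple $t$ as above. Taking $a_1=\sigma$, we obtain
$$h_{\mathbf{x}}(y,(r,t))\geqslant h_{\mathbf{x}^r}(y+\sigma Az^r,t)-\varphi(\sigma)>c-\varphi(\sigma).$$
Therefore $g(y)\geqslant c-\varphi(\sigma)$, and \eqref{glue} follows.

Let $\delta>\varphi(\sigma)$. By \eqref{glue}, some $v=y+\sigma Az^r$ has $g(v)\leqslant1+C+\delta$. By convexity,
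$$g\Bigl(\frac{v}{1+\delta}\Bigr)\leqslant\frac{g(v)+\delta g(0)}{1+\delta}\leqslant\frac{1+C+\delta+\delta C}{1+\delta}=1+C,$$
that is, $|v|\leqslant1+\delta$. Thus $\inf_r|y+\sigma Az^r|\leqslant1+\varphi(\sigma)$. Corollary \ref{modulus}$(ii)$, applied to $A:X\to(Y,|\cdot|)$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Suppose that $Y$ has an equivalent norm of the stated kind. Renorming $Y$ changes only the constant in \eqref{upper}, so we may assume it is the given norm. Apply Theorem \ref{general}$(i)$ with $\varphi=\varrho_\xi(\cdot,A)$, and let $t$ lie in the resulting big set. If $\varrho_\xi(\sigma,A)\leqslant c\sigma^p$ for all $\sigma$, then $\|A\sum_i a_iz_i^t\|\leqslant2+c$ whenever $\|(a_i)\|_p\leqslant1$. If $\varrho_\xi(\sigma_0,A)=0$, where we may take $0<\sigma_0\leqslant1$, then $\|A\sum_i a_iz_i^t\|\leqslant2$ whenever $\|(a_i)\|_\infty\leqslant\sigma_0$. By homogeneity, $A$ satisfies $\xi$-$\ell_p$ upper tree estimates with constant $2+c$ in the first case, and $\xi$-$c_0$ upper tree estimates with constant $2/\sigma_0$ in the second.

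Conversely, suppose that $A$ satisfies $\xi$-$\ell_p$ upper tree estimates with constant $C$. Since $\|(a_i)\|_p\leqslant1+\sum_i|a_i|^p$, Theorem \ref{general}$(ii)$ applies with $\varphi(\sigma)=C\sigma^p$. The modulus for the new norm is at most $C\sigma^p$ for $\sigma\leqslant1$, and at most $\|A\|\sigma\leqslant\|A\|\sigma^p$ for $\sigma\geqslant1$. If $A$ satisfies $\xi$-$c_0$ upper tree estimates with constant $C$, then Theorem \ref{general}$(ii)$ applies with $\varphi=0$, and the new modulus vanishes at $\sigma=1$.
\end{proof}

\begin{rem}\upshape The proof of Theorem \ref{general}$(i)$ covers all weakly null collections over all directed sets, while the proof of $(ii)$ uses only normally weakly null collections over $\nnn$. So both theorems hold with either class of collections in the definition of upper tree estimates, and for any choice of $\nnn$.
\end{rem}

\end{document}
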